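# Weak error for stable SDEs with singular drift: a proof without density estimates for the scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jourdain and Menozzi obtained weak convergence rates for Euler schemes of SDEs with additive isotropic stable noise, for drifts in Lebesgue spaces, Hölder spaces, or Besov spaces of negative regularity. We give a short common proof of these results, over their whole range of parameters. We compare the law of the solution at time $t$ with the law of the scheme at the preceding grid time, and we let the discrete operator propagate the error. Each case then reduces to one Taylor expansion of the stable semigroup. Neither heat kernel estimates for the scheme nor time regularity of the density of the solution are needed.

## 1 Introduction

Let $T>0$ and let $Z$ be an isotropic $\alpha$-stable process in $\mathbb R^d$, with $\alpha\in(1,2]$. We consider the SDE
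$$dX_t=b(t,X_t)\,dt+dZ_t,\qquad X_0=x,\qquad t\in[0,T],\tag{1.1}$$
and Euler schemes $X^h$ with step $h=T/n$. We denote by $\Gamma_t$ and $\Gamma^h_t$ the laws of $X_t$ and $X^h_t$, identified with their densities when $t>0$. Jourdain and Menozzi [JM26] integrate $\Gamma^h_t-\Gamma_t$ against a function having the spatial regularity of $b$. They obtain the following orders of convergence:

- $\frac{\alpha-1}\alpha-\frac1\vartheta$ if $b\in L^\vartheta([0,T],L^p)$, with an extension to finite sums of such drifts;
- $1-\frac{(1-2\beta)^+}\alpha$ if $b\in L^\infty([0,T],C^\beta)$, up to a logarithm when $\beta=\frac12$;
- any order below $\frac1\alpha\big(\alpha-1+2\beta-\frac dp-\frac\alpha\vartheta\big)$ if $b\in L^\vartheta([0,T],B^\beta_{p,q})$ with $\beta<0$.

We reprove these statements as Theorems 4, 5 and 8.

The method of subtracting two Duhamel formulas and concluding by a Gronwall argument was used by Bencheikh and Jourdain [BJ22] for bounded drifts. It gave pointwise bounds on $\Gamma^h_t-\Gamma_t$ in [JM24, FJM25, FM25, FIM25]. For kinetic equations, Hao, Lê and Ling [HLL26] showed that a dual Lebesgue norm yields a rate independent of the gap to criticality. Hao and Wu [HW26] treat distributional drifts in total variation.

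In each case, the proof in [JM26] splits the error into six terms. It uses upper bounds on $\Gamma^h$ that are uniform in $h$, and a separate estimate of the time regularity of $\Gamma$. The last two cases also use Hölder estimates on $\Gamma^h$. For Hölder drifts with $\beta\ge\alpha-1$, a second argument is required, based on the main theorem of [FM25]. Three changes remove these ingredients.

- We estimate $\Gamma^h_{\tau_t}-\Gamma_t$, where $\tau_t$ is the last grid time before $t$, after subtracting the same difference for the noise alone. No time increment of $\Gamma$ or $\Gamma^h$ appears.
- The Gronwall term carries the operator of the scheme. The consistency error is therefore integrated against $\Gamma$, and never against $\Gamma^h$.
- For Lebesgue drifts, the truncation error and the Taylor remainder obey the same pointwise bound. With a suitable fractional power of $|b|$, this bound has no borderline case.

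The second point is the classical principle of stability and consistency [LR56]. From [JM26] we keep the choice of test spaces and, for Hölder drifts, the idea of using the regularity of both $b\Gamma$ and the test function. Conditioning on a time step, absorbing the drift increment in the kernel, and bounding the truncation error by a power of $|b|$ also come from the works above. The only substantial result on (1.1) that we use without proof is Proposition 7, on the exact density for distributional drifts.

### About the noise and the notation

Our assumptions are translation invariant, so **we take $x=0$**. We write $\lesssim$ for an inequality up to a constant depending only on $T$, $d$, the exponents, the norms of the drift and the cutoff constant $B$ of Section 3. We set $b_s=b(s,\cdot)$, $t_k=kh$ and $\tau_s=h\lfloor s/h\rfloor$. The norm of $L^m(\mathbb R^d)$ is $\|\cdot\|_m$, and $m'$ is the conjugate exponent of $m$.

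Let $g_t$ be the density of $Z_t$ and $P_tf=g_t*f$. For every $\alpha$, including $\alpha=2$, we use the majorant $\bar g_t(y)=t^{-d/\alpha}(1+t^{-1/\alpha}|y|)^{-d-\alpha}$. The bound $|\nabla^kg_1(y)|\lesssim(1+|y|)^{-d-\alpha-k}$ is classical. (For $\alpha<2$, see [BG60] for $k=0$, and iterate the formula of [BoJ07] expressing $\nabla g_1$ through the density in dimension $d+2$.) By scaling, for $j\in\{0,1\}$ and $k\ge0$,
$$|\partial_t^j\nabla^kg_t|\lesssim t^{-j-\frac k\alpha}\bar g_t,\qquad\|\bar g_t\|_m\lesssim t^{-\frac d{\alpha m'}},\tag{1.2}$$
$$\bar g_w(\cdot+\xi)\lesssim\bar g_t\quad\text{if }t/2\le w\le2t\text{ and }|\xi|\lesssim t^{1/\alpha}.\tag{1.3}$$

For $\sigma\in(0,1)$, set $[f]_{\sigma,m}=\sup_{y\ne0}|y|^{-\sigma}\|f(\cdot+y)-f\|_m$, $[f]_\sigma=[f]_{\sigma,\infty}$ and $\|f\|_{C^\sigma}=\|f\|_\infty+[f]_\sigma$. The following rules are elementary:
$$\begin{gathered}{}[fG]_{\sigma,m}\le[f]_{\sigma,m}\|G\|_\infty+\|f\|_m[G]_\sigma,\qquad[f]_{\sigma,m}\le2\|f\|_m^{1-\sigma}\|\nabla f\|_m^\sigma,\\ [G(\cdot+\xi(\cdot))]_\sigma\le[G]_\sigma+\|\nabla G\|_\infty[\xi]_\sigma.\end{gathered}\tag{1.4}$$
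Derivatives of $g_t$ have integral zero, and $\int|y|^\sigma\bar g_t(y)\,dy\lesssim t^{\sigma/\alpha}$. Hence
$$\|\partial_t^j\nabla^kP_tf\|_m\lesssim t^{-j+\frac{\sigma-k}\alpha}[f]_{\sigma,m}\quad\text{if }j+k\ge1.\tag{1.5}$$
Finally, for $a,c\in[0,1/\vartheta')$, Hölder's inequality gives
$$\int_0^t\ell(s)\,s^{-a}(t-s)^{-c}ds\lesssim\|\ell\|_{L^\vartheta}\,t^{\frac1{\vartheta'}-a-c}.\tag{1.6}$$

## 2 A decomposition of the error common to the three cases

### 2.1 Duhamel representations

Fix $t\in(0,T]$ and $r\in\{\tau_t,t\}$ with $r>0$. **Throughout the paper** we write
$$u=t-s,\qquad\text{and, for }s<r,\qquad v=r-\tau_s,\quad\bar h=h\wedge v.$$
We have $v\ge u$ if $r=t$, and $v\ge h$ if $r=\tau_t$. In both cases
$$r\ge t/2,\qquad|u-v|\le h,\qquad u/2\le v\le t.\tag{2.1}$$
In each of our settings, the solution satisfies, for bounded Borel $\varphi$,
$$\langle\Gamma_t-g_t,\varphi\rangle=\int_0^t\langle\Gamma_s,A_s\varphi\rangle\,ds,\qquad A_s\varphi=b_s\cdot\nabla P_u\varphi.\tag{2.2}$$

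The schemes have the form $X^h_t=Z_t+\int_0^tV_s(X^h_{\tau_s})\,ds$, where $V$ is built from an approximation $b^h$ of $b$ in one of two ways.

- *Randomized scheme:* $b^h$ is bounded and $V_s=b^h_{U_k}$ on $[t_k,t_{k+1})$. The $U_k$ are uniform on $[t_k,t_{k+1}]$, mutually independent and independent of $Z$.
- *Averaged scheme:* $V_s=b^h_s$, with $\int_0^T\|b^h_s\|_\infty ds<\infty$.

Consider a step with $t_k<r$, on which $v=r-t_k$. Integrating out the increment of $Z$ gives
$$\mathbb E\big[P_{v-\bar h}\varphi(X^h_{t_k+\bar h})-P_v\varphi(X^h_{t_k})\big]=\mathbb E\Big[P_v\varphi\Big(X^h_{t_k}+\int_{t_k}^{t_k+\bar h}V_s(X^h_{t_k})\,ds\Big)-P_v\varphi(X^h_{t_k})\Big].$$
We apply the fundamental theorem of calculus on the right and sum over $k$. This yields
$$\langle\Gamma^h_r-g_r,\varphi\rangle=\int_0^r\langle\Gamma^h_{\tau_s},A^h_s\varphi\rangle\,ds,\qquad A^h_s\varphi(z)=\int_0^1\tilde b_s(z)\cdot\nabla P_v\varphi(z+\xi(z))\,d\lambda,\tag{2.3}$$
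where $\tilde b_s$ and the shift $\xi=\xi_{s,\lambda}$ are as follows.

- For the averaged scheme, $\tilde b_s=b^h_s$ and $\xi=\int_{\tau_s}^sb^h_w\,dw$.
- For the randomized scheme, $\tilde b_s=b^h_{\hat s}$ and $\xi=\lambda\bar h\,\tilde b_s$, with $\hat s=\tau_s+(s-\tau_s)h/\bar h$. Indeed, $\hat s$ has the law of $U_k$ when $s$ is uniform on $[t_k,t_k+\bar h]$.

We have $\hat s=s$ except on an incomplete last step. Moreover, $\|\ell(\hat s)\|_{L^\vartheta(0,r)}\le\|\ell\|_{L^\vartheta(0,T)}$ for every $\ell$ and $\vartheta$.

### 2.2 Decomposition of the error

Set $E_{r,t}=(\Gamma^h_r-g_r)-(\Gamma_t-g_t)$, so that $E_{t,t}=\Gamma^h_t-\Gamma_t$. For $s\ge h$, insert
$$\Gamma^h_{\tau_s}=E_{\tau_s,s}+(g_{\tau_s}-g_s)+\Gamma_s$$
in (2.3), and subtract (2.2). We obtain
$$\langle E_{r,t},\varphi\rangle=\int_{h\wedge r}^r\langle E_{\tau_s,s},A^h_s\varphi\rangle\,ds+R_0+R_1+R_2,\tag{2.4}$$
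where, with $D_s=\mathbf 1_{\{h\le s<r\}}A^h_s-A_s$,
$$R_0=\int_0^{h\wedge r}A^h_s\varphi(0)\,ds,\qquad R_1=\int_{h\wedge r}^r\langle g_{\tau_s}-g_s,A^h_s\varphi\rangle\,ds,\qquad R_2=\int_0^t\langle\Gamma_s,D_s\varphi\rangle\,ds.$$
None of these remainders involves $\Gamma^h$.

We call $s$ *interior* if $s\wedge u\ge h$. Then $s<\tau_t$, $\bar h=h$ and $v\le2u$, and Taylor's formula gives
$$D_s\varphi=(b^h_s-b_s)\cdot\nabla P_u\varphi+b^h_s\cdot\int_u^v\partial_w\nabla P_w\varphi\,dw+b^h_s\cdot\int_{[0,1]^2}\nabla^2P_v\varphi(\cdot+\mu\xi)\,\xi\,d\mu\,d\lambda.\tag{2.5}$$
At the other times we will bound $A_s$ and $A^h_s$ separately.

**Lemma 1 (Gronwall type lemma).** *Let $(c_i,\vartheta_i)$ be a finite family, and suppose that $a,c_i\in[0,1/\vartheta_i')$ for all $i$. Let*
$$K(t,s)=\sum_i\ell_{i,t}(s)(t-s)^{-c_i},\qquad\ell_{i,t}\ge0,\quad\|\ell_{i,t}\|_{L^{\vartheta_i}}\lesssim1.$$
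*If $f\ge0$, $t^af(t)$ is bounded on $(0,T]$, and $f(t)\le Mt^{-a}+\int_0^tK(t,s)f(s)\,ds$, then $f(t)\lesssim Mt^{-a}$.*

*Proof.* Choose $0<\eta<\min_i(1/\vartheta_i'-c_i)$. Since $e^{-\Lambda u}\le(\Lambda u)^{-\eta}$, (1.6) gives
$$t^a\int_0^tK(t,s)e^{-\Lambda u}s^{-a}ds\lesssim\Lambda^{-\eta}.$$
Fix $\Lambda$ so that the left side is at most $\frac12$. The finite number $N=\sup_tt^ae^{-\Lambda t}f(t)$ then satisfies $N\le M+N/2$. ∎

The proof also works with upper integrals, so $f$ need not be measurable.

Let $F$ be a space of bounded Borel functions with a translation invariant norm $\|\cdot\|$, and let $\|\cdot\|_*$ be the dual norm.

**Proposition 2 (Stability and consistency).** *Let $a$ and $K$ be as in Lemma 1. Suppose that $\|g_h\|_*+\sup_{s\ge h}\|\Gamma_s\|_*<\infty$ for each $h$. Suppose also that, for all $t,r$ as above and all $\varphi\in F$ with $\|\varphi\|\le1$:*

**(S)** *$A^h_s\varphi\in F$ and $\|A^h_s\varphi\|\le K(t,s)$ for almost every $s\in[h,r)$;*

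**(C)** *$|R_0|+|R_1|+|R_2|\lesssim\epsilon_ht^{-a}$.*

*Then $\|\Gamma^h_t-\Gamma_t\|_*\lesssim\epsilon_ht^{-a}$ for all $t\in(0,T]$.*

*Proof.* For $s\ge h$, the densities $\Gamma^h_{\tau_s}$, $g_{\tau_s}$ and $g_s$ are averages of translates of $g_h$. Thus $f(s)=\mathbf 1_{\{s\ge h\}}\|E_{\tau_s,s}\|_*$ is bounded for fixed $h$. Identity (2.4) with $r=\tau_t$ and Lemma 1 give $f(t)\lesssim\epsilon_ht^{-a}$. Identity (2.4) with $r=t$ and (1.6) then give the claim. ∎

## 3 Drift in Lebesgue spaces

### 3.1 Standing assumptions and discretization scheme

We treat a single drift ($I=1$) and a finite sum together. Assume that $b=\sum_{i=1}^Ib^i$, where
$$b^i\in L^{\vartheta_i}([0,T],L^{p_i}),\qquad\frac d{p_i}+\frac\alpha{\vartheta_i}<\alpha-1,\qquad p_i\ge2.\tag{3.1}$$
Set $p=\min_ip_i$ and $\vartheta=\min_i\vartheta_i$. For a fixed $B>0$, we use the randomized scheme with
$$b^h_s=\mathbf 1_{\{s\ge h,\ b_s\ne0\}}\,\frac{|b_s|\wedge Bh^{\frac1\alpha-1}}{|b_s|}\,b_s.$$

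**Proposition 3 (Density of the solution).** *Under (3.1), every weak solution of (1.1) satisfies $\Gamma_t\lesssim\bar g_t$ and (2.2).*

For $I=1$ this is known, together with well-posedness [KR05, JM24, FJM25]. A proof for every $I$ is given in Section 3.3.

### 3.2 Main result and proof

**Theorem 4 (Weak error in the Lebesgue case, [JM26]).** *Assume (3.1), and let $\rho\in[p',p]$ satisfy $\frac d\rho+\frac\alpha\vartheta\le\alpha-1$. Then, for all $h=T/n$ and $t\in(0,T]$,*
$$\|\Gamma^h_t-\Gamma_t\|_{\rho'}\lesssim h^{\frac{\alpha-1}\alpha-\frac1\vartheta}\,t^{-\frac d\alpha\left(\frac1\rho+\frac1p\right)}.$$

*Proof.* Put
$$\ell_i(s)=\|b^i_s\|_{p_i},\qquad\kappa_i=\frac d{\alpha p_i},\qquad\chi=\frac d{\alpha\rho},\qquad\nu=1-\frac1\alpha,\qquad\delta=\nu-\frac1\vartheta.$$
The assumptions read $\kappa_i+1/\vartheta_i<\nu$ and $\chi\le\delta$. In particular $\delta>0$. Since $\kappa_i<\nu\le1/\alpha$, we have
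$$\kappa_i+\chi\le\kappa_i+\delta<1/\vartheta'.\tag{3.2}$$
We apply Proposition 2 with $F=L^\rho\cap L^\infty$, $\|\cdot\|=\|\cdot\|_\rho$, $a=\chi+\max_i\kappa_i$ and $\epsilon_h=h^\delta$. The exponent $a$ is admissible by (3.2), and the finiteness assumption follows from Proposition 3.

Let $\|\varphi\|_\rho\le1$ and $\Phi_w=\bar g_w*|\varphi|$. By Young's inequality,
$$\|\Phi_w\|_m\lesssim w^{-\frac d\alpha\left(\frac1\rho-\frac1m\right)}\qquad\text{for }m\ge\rho.\tag{3.3}$$

*Stability.* The cutoff ensures that $|\xi|\le B\bar hh^{-\nu}\le Bv^{1/\alpha}$. By (1.2), (1.3) and (2.1),
$$|A^h_s\varphi|\lesssim u^{-1/\alpha}|b_{\hat s}|\Phi_v,\qquad|A_s\varphi|\lesssim u^{-1/\alpha}|b_s|\Phi_u.\tag{3.4}$$
Hölder's inequality and (3.3) with $\frac1m=\frac1\rho-\frac1{p_i}$ give
$$\|A^h_s\varphi\|_\rho\lesssim\sum_i\ell_i(\hat s)\,u^{-\frac1\alpha-\kappa_i}.$$
Since $\frac1\alpha+\kappa_i<1/\vartheta_i'$ and $A^h_s\varphi$ is bounded, (S) holds.

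*Consistency.* We have $R_0=0$, because $b^h$ vanishes on the first step. Set $\theta=\delta/\nu\in(0,1]$. At interior times, $|\xi|u^{-1/\alpha}\le h^\nu|b^h_s|\le B\wedge h^\nu|b_s|$. Therefore
$$|b^h_s-b_s|+|b^h_s|\,|\xi|\,u^{-1/\alpha}\lesssim|b_s|\,\big(1\wedge h^\nu|b_s|\big)\le h^\delta|b_s|^{1+\theta},$$
and (2.5) gives
$$|D_s\varphi|\lesssim u^{-1/\alpha}\Big(\frac hu|b_s|+h^\delta|b_s|^{1+\theta}\Big)\Phi_u.\tag{3.5}$$

All the spatial integrals are covered by one inequality. For $f\in L^{p_i}$, $\zeta\in\{0,\theta\}$ and $w\ge u/2$,
$$\int\bar g_s\,|f|^{1+\zeta}\,\Phi_w\lesssim\|f\|_{p_i}^{1+\zeta}\,t^{-\chi}s^{-\kappa_i}(s\wedge u)^{-\zeta\kappa_i}.\tag{3.6}$$
To prove it, apply Hölder's inequality with $|f|^{1+\zeta}\in L^{p_i/(1+\zeta)}$ and $\Phi_w\in L^m$, and then (1.2) and (3.3).

- If $s\le t/2$, take $m=\infty$, which is allowed because $p_i\ge2$. The resulting factor is $w^{-\chi}s^{-(1+\zeta)\kappa_i}$, and $w\ge t/4$.
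- If $s>t/2$, take $\frac1m=\frac1\rho-\frac\zeta{p_i}\ge0$, which is allowed because $\frac1\rho+\frac1{p_i}\le1$. The resulting factor is $w^{-\zeta\kappa_i}s^{-\chi-\kappa_i}$.

We have $\Gamma_s\lesssim\bar g_s$, and $|g_{\tau_s}-g_s|\lesssim\frac hs\bar g_s$ for $s\ge h$. We use (3.5) for the interior part of $R_2$, and (3.4) for the rest of $R_2$ and for $R_1$. With $L_i(s)=\ell_i(s)+\mathbf 1_{\{s<r\}}\ell_i(\hat s)$, inequality (3.6) gives
$$|R_1|+|R_2|\lesssim t^{-\chi}\sum_i\big(J_i+h^\delta J_i'\big),$$
where
$$J_i=\int_0^tL_i(s)\,s^{-\kappa_i}u^{-\frac1\alpha}\Big(1\wedge\frac h{s\wedge u}\Big)ds,\qquad J_i'=\int_0^t\ell_i(s)^{1+\theta}s^{-\kappa_i}u^{-\frac1\alpha}(s\wedge u)^{-\theta\kappa_i}ds.$$

In $J_i$, on $\{s\le t/2\}$, bound the last factor by $(h/s)^\delta$ and apply (1.6), which (3.2) permits. On $\{s>t/2\}$, use Hölder's inequality and the scaling identity
$$\big\|u^{-1/\alpha}(1\wedge h/u)\big\|_{L^{\vartheta'}(0,\infty)}=Ch^\delta.$$
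Both parts are $\lesssim h^\delta t^{-\kappa_i}$.

In $J_i'$, the function $\ell_i^{1+\theta}$ belongs to $L^{\vartheta_i/(1+\theta)}$, and
$$(1+\theta)\Big(\kappa_i+\frac1{\vartheta_i}\Big)<2\nu\le1,\qquad e_i:=\frac1\alpha+\frac1{\vartheta_i}+\theta\Big(\kappa_i+\frac1{\vartheta_i}\Big)<\frac1\alpha+\frac1\vartheta+\delta=1.$$
These are the conditions of (1.6) at $s=0$ and at $s=t$. Hence $J_i'\lesssim t^{1-e_i-\kappa_i}\lesssim t^{-\kappa_i}$, and (C) holds. ∎

### 3.3 Proof of Proposition 3

This is the usual perturbation argument, as in [BoJ07]. For a family $m=(m_s)$ of nonnegative measures, set
$$(Qm)_t=\int_0^t|\nabla g_u|*(|b_s|m_s)\,ds,\qquad\mathcal N(m)=\int_0^Te^{-\Lambda s}\langle m_s,1+|b_s|\rangle\,ds.$$
The function $\bar g_t(y)$ is comparable to $t^{-d/\alpha}\wedge t|y|^{-d-\alpha}$, so $\bar g_u(y-z)\wedge\bar g_s(z)\lesssim\bar g_t(y)$. With Hölder's inequality, we get
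$$\bar g_u*|b_t|\lesssim\sum_i\ell_i(t)u^{-\kappa_i},\qquad\bar g_u*(|b_s|\bar g_s)\lesssim\bar g_t\sum_i\ell_i(s)(s^{-\kappa_i}+u^{-\kappa_i}).$$
As in Lemma 1, for $\Lambda$ large enough it follows that
$$\mathcal N(Qm)\le\tfrac12\mathcal N(m),\qquad Q(e^{\Lambda\cdot}\bar g)_t\le\tfrac12e^{\Lambda t}\bar g_t.$$

Let $S_N$ be the first time at which $\int_0^\cdot|b_s(X_s)|\,ds$ reaches $N$, and let $m_t=\mathbb P(X_t\in\cdot\,,\ t<S_N)$. Then $\mathcal N(m)\le T+N$. For $0\le\varphi\in C_c^\infty$, apply Itô's formula to $P_{t-s}\varphi$ along $Z_s+\int_0^{s\wedge S_N}b_w(X_w)\,dw$. This gives $m_t\le g_t+(Qm)_t$ for almost every $t$.

Iterating, and using $\mathcal N(Q^jm)\to0$, we find $m_t\le\sum_{j\ge0}(Q^jg)_t\lesssim\bar g_t$ for almost every $t$. We let $N\to\infty$. Since $X$ is continuous in probability, $\Gamma_t\lesssim\bar g_t$ for every $t>0$.

Itô's formula now gives (2.2) for $\varphi\in C_c^\infty$. The identity extends to bounded Borel $\varphi$, because $\int_0^tu^{-1/\alpha}\langle\bar g_s,|b_s|\rangle\,ds<\infty$. ∎

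## 4 Hölder case

Let $b\in L^\infty([0,T],C^\beta)$ with $\beta\in(0,1)$. We use the randomized scheme with $b^h=b$.

**Theorem 5 (Weak error in the Hölder case, [JM26]).** *For all $\varphi\in C^\beta$, $h=T/n$ and $t\in(0,T]$,*
$$\big|\mathbb E[\varphi(X^h_t)-\varphi(X_t)]\big|\lesssim h^{1-\frac{(1-2\beta)^+}\alpha}\big(1+|\ln h|\,\mathbf 1_{\{\beta=\frac12\}}\big)\,t^{-\frac{\beta\wedge(1-\beta)}\alpha}\,\|\varphi\|_{C^\beta}.$$

For $\beta>\frac12$, the time factor is slightly better than the factor $1+t^{-1/(2\alpha)}$ stated in [JM26].

### 4.1 Proof of Theorem 5

Set $N(f)=\|f\|_1+[f]_{\beta,1}$ and $\psi(w)=w^{-1+(2\beta-1)/\alpha}$. We need one cancellation estimate, which is proved in Section 4.2.

**Lemma 6 (Cancellation with a Hölder shift).** *If $w\in(0,T]$, $\|\varphi\|_{C^\beta}\le1$ and $\|\xi\|_{C^\beta}\lesssim w$, then*
$$\Big|\int f(z)\,(\partial_w\nabla P_w\varphi)(z+\xi(z))\,dz\Big|+\Big|\int f(z)\,(\nabla^2P_w\varphi)(z+\xi(z))\,dz\Big|\lesssim N(f)\,\psi(w).$$

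*Regularity of $\Gamma$.* Since $b$ is bounded, Itô's formula gives (2.2), that is,
$$\Gamma_t=g_t-\int_0^t\operatorname{div}P_u(b_s\Gamma_s)\,ds.$$
In particular $\Gamma_t\in L^1$. For fixed $y$, the function $f(t)=\|\Gamma_t(\cdot+y)-\Gamma_t\|_1$ is bounded by $2$ and satisfies
$$f(t)\lesssim|y|^\beta t^{-\beta/\alpha}+\int_0^tu^{-1/\alpha}\big(|y|^\beta+f(s)\big)\,ds.$$
Lemma 1 gives $N(\Gamma_t)\lesssim t^{-\beta/\alpha}$. The shift of the scheme satisfies $\|\xi\|_{C^\beta}\lesssim h\wedge v$, so (1.4) yields
$$N(\Gamma_sb_s)+N(\Gamma_s\tilde b_s)\lesssim s^{-\beta/\alpha},\qquad N(\Gamma_s\,b_s\otimes\xi)\lesssim hs^{-\beta/\alpha}.\tag{4.1}$$

We apply Proposition 2 with $F=C^\beta$. Its finiteness assumption holds because $\|\cdot\|_*\le\|\cdot\|_1$. Let $\|\varphi\|_{C^\beta}\le1$.

*Stability.* By (1.2) and (1.4),
$$\|A^h_s\varphi\|_{C^\beta}\lesssim v^{-1/\alpha}+v^{1-2/\alpha}\lesssim u^{-1/\alpha}.$$

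*Consistency.* We show that each remainder is bounded by a constant times
$$H=t^{-\beta/\alpha}\int_0^t(h\wedge w)\,\psi(w)\,dw.$$
Restricting this integral to $[t/2,t]$ shows that $H_0:=(h\wedge t)\,t^{(\beta-1)/\alpha}\lesssim H$.

By (1.5), $\|A_s\varphi\|_\infty\lesssim u^{(\beta-1)/\alpha}$ and $\|A^h_s\varphi\|_\infty\lesssim v^{(\beta-1)/\alpha}$. Hence $R_0$, and the part of $R_2$ with $s<h\wedge(t/2)$, are $\lesssim H_0$ in absolute value. The term $R_1$ vanishes unless $t>h$, and in that case (1.5) and stability give
$$|R_1|\lesssim\int_0^th\,s^{-1+\beta/\alpha}u^{-1/\alpha}ds\lesssim H_0.$$

At interior times, the first term of (2.5) vanishes. Lemma 6 and (4.1) give
$$|\langle\Gamma_s,D_s\varphi\rangle|\lesssim s^{-\beta/\alpha}\,h\,\psi(u).$$
Interior times thus contribute $\lesssim H_0$ on $\{s\le t/2\}$ and $\lesssim H$ on $\{s>t/2\}$.

There remain the times with $s>t/2$ and $u<h$. In $A^h_s$, write $\nabla P_v\varphi=\nabla P_t\varphi-\int_v^t\partial_w\nabla P_w\varphi\,dw$, and do the same in $A_s$ with $u$ in place of $v$. Lemma 6, (1.5) and (4.1) give
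$$|\langle\Gamma_s,D_s\varphi\rangle|\lesssim t^{\frac{\beta-1}\alpha}+t^{-\frac\beta\alpha}\int_{u/2}^t\psi(w)\,dw.$$
By Fubini's theorem, the integral of this bound over $u\in(0,h\wedge t)$ is $\lesssim H_0+H$.

Finally, direct integration gives
$$H\lesssim\begin{cases}h^{1-(1-2\beta)/\alpha}\,t^{-\beta/\alpha}&\text{if }\beta<\frac12,\\ h(1+|\ln h|)\,t^{-1/(2\alpha)}&\text{if }\beta=\frac12,\\ h\,t^{-(1-\beta)/\alpha}&\text{if }\beta>\frac12.\end{cases}$$
This is (C) with $a=(\beta\wedge(1-\beta))/\alpha<1$. ∎

### 4.2 Proof of Lemma 6

By the semigroup property, each component of $\partial_w\nabla P_w\varphi$ or of $\nabla^2P_w\varphi$ has the form $k*\Psi$. Here $k$ is a component of $\nabla g_{w/2}$, and $\Psi$ is a first derivative of $P_\cdot\varphi$, in time or in space, taken at time $w/2$. In both cases (1.5) gives $\|\Psi\|_\infty\lesssim w^{-1+\beta/\alpha}$. It therefore suffices to show that
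$$W(y)=\int f(z)\,k(z-y+\xi(z))\,dz\qquad\text{satisfies}\qquad\|W\|_1\lesssim w^{\frac{\beta-1}\alpha}N(f).$$
We freeze the shift at $y$. Since $\int k(z-y+\xi(y))\,dz=0$,
$$W(y)=\int f(z)\big[k(z-y+\xi(z))-k(z-y+\xi(y))\big]dz+\int\big(f(z)-f(y)\big)\,k(z-y+\xi(y))\,dz.$$
By (1.2), (1.3) and $\|\xi\|_{C^\beta}\lesssim w\lesssim w^{1/\alpha}$,
$$|W(y)|\lesssim w^{-1/\alpha}\int\bar g_w(z-y)\big(|z-y|^\beta|f(z)|+|f(z)-f(y)|\big)\,dz.$$
Integration in $y$ gives the claim. ∎

## 5 Besov drift with negative regularity index

Let $\alpha\in(1,2)$ and $b\in L^\vartheta([0,T],B^\beta_{p,q})$, where $p,q,\vartheta\in[1,\infty]$ and
$$\beta<0,\qquad\gamma:=\alpha-1+2\beta-\frac dp-\frac\alpha\vartheta>0.\tag{5.1}$$
Here $X$ is the solution of the martingale problem constructed in [CM22]. We use the averaged scheme with $b^h_s=P_{s-\tau_s}b_s$. We rely on the following facts about the exact density.

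**Proposition 7 (Density of the solution, [F24]).** *Under (5.1), $\Gamma_t\lesssim\bar g_t$. For $\sigma\in(-\beta,-\beta+\gamma/2)$,*
$$|\Gamma_t(y)-\Gamma_t(z)|\lesssim t^{-\sigma/\alpha}|y-z|^\sigma\big(\bar g_t(y)+\bar g_t(z)\big).$$
*Formula (2.2) holds, with its integrand read as the Besov pairing $\langle b_s,\Gamma_s\nabla P_u\varphi\rangle$.*

The two bounds are in [F24, Theorem 1]. The last assertion is the Duhamel formula for $\Gamma$ (see [F24, FIM25]) integrated against $\varphi$.

**Theorem 8 (Weak error in the Besov case, [JM26]).** *Assume (5.1) and let $\varepsilon>0$. For all $\varphi\in B^\beta_{p,q}$, $h=T/n$ and $t\in(0,T]$,*
$$|\langle\Gamma^h_t-\Gamma_t,\varphi\rangle|\le C_\varepsilon\,h^{\frac{\gamma-\varepsilon}\alpha}\,t^{-\frac d{\alpha p}}\,\|\varphi\|_{B^\beta_{p,q}}.$$

Since $\beta<0$, this implies the bound of [JM26], whose time factor is $t^{-(d/p-\beta)/\alpha}$.

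### 5.1 Proof of Theorem 8

We work with the thermic norm
$$\|\varphi\|:=\sup_{0<w\le T}w^{-\beta/\alpha}\|P_w\varphi\|_p.$$
For $\beta<0$ it is standard that $\|\varphi\|\lesssim\|\varphi\|_{B^\beta_{p,q}}$; see [T92, Section 2.6.4] and, for the stable kernel, [F24, Section 3.2]. The operators $P_w$ are contractions for this norm. The next lemma collects the usual duality and product rules, and is proved in Section 5.2.

**Lemma 9 (Duality and product rules).** *For $\sigma\in(-\beta,1)$ and $w\in(0,T]$,*
$$|\langle\phi-P_w\phi,f\rangle|\lesssim w^{\frac{\beta+\sigma}\alpha}\|\phi\|\,[f]_{\sigma,p'},\tag{5.2}$$
$$|\langle\phi,f\rangle|\lesssim\|\phi\|\big(\|f\|_{p'}+[f]_{\sigma,p'}\big),\qquad\|\phi G\|\lesssim\|\phi\|\,\|G\|_{C^\sigma}.\tag{5.3}$$

We may assume that $\varepsilon<\gamma$. Set $\ell(s)=\|b_s\|$ and
$$\kappa=\frac d{\alpha p},\qquad c=\kappa+\frac{1-\beta}\alpha,\qquad\eta=\gamma-\varepsilon,\qquad\sigma=-\beta+\frac\varepsilon3,\qquad\sigma_1=\sigma+\eta.$$
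Then $\sigma_1<\gamma-\beta<1$, and
$$\frac1{\vartheta'}-c=\frac{\gamma-\beta}\alpha>\frac{\sigma_1}\alpha.\tag{5.4}$$

The norm $|G|_w=\|G\|_\infty+w^{\sigma/\alpha}[G]_\sigma$ is submultiplicative, and $|G|_u\lesssim|G|_v$ by (2.1). Let $f=\Gamma_s$, or $f=\frac sh(g_{\tau_s}-g_s)$ with $s\ge h$. By Proposition 7, (1.2) and (1.4),
$$\|f\|_{p'}+s^{\sigma/\alpha}[f]_{\sigma,p'}\lesssim s^{-\kappa}.$$
Thus (5.3) and (1.4) give
$$|\langle b_s,fG\rangle|+|\langle b^h_s,fG\rangle|\lesssim\ell(s)\,s^{-\kappa}(s\wedge u)^{-\sigma/\alpha}\,|G|_u.\tag{5.5}$$

*Regularity of $\Gamma$.* Test (2.2) with $\varphi=\phi(\cdot-y)-\phi$, where $\phi$ is bounded and $\|\phi\|_p\le1$. By (1.2) and (1.4), $|\nabla P_u\varphi|_u\lesssim|y|^{\sigma_1}u^{-\kappa-(1+\sigma_1)/\alpha}$. Moreover,
$$\kappa+\frac{1+\sigma_1+\sigma}\alpha=\frac1{\vartheta'}-\frac\varepsilon{3\alpha}.$$
So (5.5) and (1.6) yield $[\Gamma_t-g_t]_{\sigma_1,p'}\lesssim t^{-\kappa}$, and therefore
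$$[\Gamma_t]_{\sigma_1,p'}\lesssim t^{-\kappa-\sigma_1/\alpha}.\tag{5.6}$$

We apply Proposition 2 with $F=L^p\cap L^\infty$, the thermic norm, $a=\kappa$ and $\epsilon_h=h^{\eta/\alpha}$. Its finiteness assumption follows from (5.3). Let $\|\varphi\|\le1$.

*Stability.* Writing $P_w=P_{w/2}P_{w/2}$ and using (1.2) and (1.4), we get
$$|\partial_w^j\nabla^kP_w\phi|_w\lesssim w^{-j-\kappa+\frac{\beta-k}\alpha}\|\phi\|.\tag{5.7}$$
We apply this to the drift and use Hölder's inequality on an interval of length at most $\bar h$. By (5.4),
$$|\xi|_v\le\int_{\tau_s}^s|b^h_w|_v\,dw\lesssim\bar h^{\frac{1+\gamma-\beta}\alpha}\Big(\frac v{\bar h}\Big)^{\frac\sigma\alpha}\le v^{\frac1\alpha}\,\bar h^{\frac{\gamma-\beta}\alpha}.\tag{5.8}$$
By (5.7), (5.8) and the composition rule in (1.4), for $k\in\{1,2\}$ and $\mu\in[0,1]$,
$$|\nabla^kP_v\varphi(\cdot+\mu\xi)|_v\lesssim v^{-c-\frac{k-1}\alpha}.\tag{5.9}$$
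For almost every $s$ we have $b^h_s\in F$, and hence $A^h_s\varphi\in F$. The product rule in (5.3) gives $\|A^h_s\varphi\|\lesssim\ell(s)\,u^{-c-\sigma/\alpha}$. By (5.4), this is (S).

*Consistency.* On the first step, $v=r\ge t/2$. So (5.8) and (5.9) give
$$|R_0|\lesssim r^{-c+\frac1\alpha}(h\wedge r)^{\frac{\gamma-\beta}\alpha}\lesssim h^{\frac\gamma\alpha}t^{-\kappa}.$$
We claim that the integrands of $R_1$ and $R_2$ are bounded by a constant times
$$\ell(s)\,s^{-\kappa}u^{-c}(s\wedge u)^{-\sigma/\alpha}\Big(\frac h{s\wedge u}\Big)^{\eta/\alpha}.\tag{5.10}$$
For $R_1$, this follows from (5.5), (5.9) and $h/s\le(h/s)^{\eta/\alpha}$. For $R_2$ at non-interior times, it follows from (5.5), (5.7) and (5.9), since the last factor of (5.10) then exceeds $1$.

At interior times, the last two terms of (2.5) add up to $b^h_s\cdot G$. By (5.7)–(5.9),
$$|G|_u\lesssim u^{-c}\Big(\frac hu+h^{\frac{\gamma-\beta}\alpha}\Big)\lesssim u^{-c}\Big(\frac hu\Big)^{\eta/\alpha},$$
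so (5.5) applies again. For the first term of (2.5), we use (5.2) with exponent $\sigma_1$, noting that $\beta+\sigma_1>\eta$. With (1.4), (5.6) and (5.7), this gives
$$|\langle b^h_s-b_s,\Gamma_s\nabla P_u\varphi\rangle|\lesssim h^{\frac\eta\alpha}\ell(s)\,[\Gamma_s\nabla P_u\varphi]_{\sigma_1,p'}\lesssim h^{\frac\eta\alpha}\ell(s)\,s^{-\kappa}u^{-c}(s\wedge u)^{-\frac{\sigma_1}\alpha}.$$
The claim is proved. By (1.6) and (5.4), the integral of (5.10) over $(0,t)$ is $\lesssim h^{\eta/\alpha}t^{-\kappa}$, which is (C).

Proposition 2 now gives the theorem for $\varphi\in F$. For $\varphi\in B^\beta_{p,q}$, we apply it to $P_w\varphi\in F$ and let $w\to0$ by means of (5.2). This is legitimate because $\Gamma^h_t$ is an average of translates of a stable density, so that $[\Gamma^h_t-\Gamma_t]_{\sigma,p'}<\infty$. ∎

### 5.2 Proof of Lemma 9

By the semigroup property,
$$\partial_w\langle P_w\phi,f\rangle=\big\langle P_{w/2}\phi,(\partial_tP_tf)|_{t=w/2}\big\rangle.$$
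By (1.5), its absolute value is $\lesssim w^{-1+(\beta+\sigma)/\alpha}\|\phi\|\,[f]_{\sigma,p'}$. Since $\langle\phi,f\rangle=\lim_{w\to0}\langle P_w\phi,f\rangle$, integration gives (5.2). Consequently,
$$|\langle\phi,f\rangle|\lesssim w^{\beta/\alpha}\|\phi\|\big(\|f\|_{p'}+w^{\sigma/\alpha}[f]_{\sigma,p'}\big).$$
The choice $w=T$ gives the first part of (5.3).

For the second part, take $f=G\,P_wf_0$ with $\|f_0\|_{p'}\le1$. By (1.2) and (1.4), the bracket is $\lesssim\|G\|_{C^\sigma}$. Hence
$$|\langle P_w(\phi G),f_0\rangle|\lesssim w^{\beta/\alpha}\|\phi\|\,\|G\|_{C^\sigma},$$
and we take the supremum over $f_0$ and $w$. ∎
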